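\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Finite contracts over persistent information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A principal commits to a way of disclosing a fixed state to a forward-looking agent who acts in every period. Information is her only means of reward. Zhao, Mezzetti, Renou and Tomala solved this problem for two states and a principal who values a single action. We allow any finite sets of states and actions and arbitrary payoffs for both players, and prove that some optimal contract is \emph{finite}: after a deterministic date, nothing more is disclosed and the agent repeats a static best reply. When the principal values a single action, the states that are never disclosed are those with the highest ratio of benefit to opportunity cost, and an optimal contract can be computed exactly. The finiteness theorem fails with infinitely many states, with infinitely many actions, and with unequal discount factors.
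\end{abstract}

\maketitle

\section{Introduction}
An agent faces the same decision in every period and does not know the state on which his payoff depends. A principal knows the state and cares about his decisions. She cannot pay him, but she can promise to tell him more if he does as she asks. What she has told him cannot be taken back, so each reward reduces her ability to offer the next one. We ask whether she ever needs to spread her information over infinitely many periods.\medskip

\citet{ZMRT}, henceforth ZMRT, solve this problem under two restrictions: there are two states, and the principal earns zero unless the agent takes one particular action $a^*$. Their Theorem 2 constructs an optimal policy.\footnote{Our comparisons and theorem numbers refer to the arXiv version of their paper.} Under it, either the agent learns the state in finite time, or his belief converges to one at which $a^*$ is a static best reply. The convergence may take forever. The construction takes place in the plane of beliefs and promised payoffs, and relies on both restrictions.\medskip

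We remove both restrictions and strengthen the conclusion. First, for any finite sets of states and actions, any payoffs, any prior and any discount factor, there are an optimal contract and a deterministic date after which no information is disclosed and the agent repeats a static best reply (Theorem \ref{th:finite}). Asymptotic convergence is therefore never needed, even with two states. The infinite-horizon problem is solved by a finite linear program, and so is the problem with any additional promise of payoff to the agent.

Second, for the payoffs of ZMRT and any number of states, we describe the contract (Theorem \ref{th:one}). The agent plays $a^*$ until he is told the state. There is a cutoff for the ratio of the principal's benefit to the agent's opportunity cost: states above it are never disclosed, and states below it are disclosed by a fixed date. A terminating procedure computes the contract. If $a^*$ is never a static best reply, we bound the date at which the agent learns the state, and the bound has the right order as the players become patient.

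Finally, the remaining assumptions are needed. With countably many states, with an interval of actions, or with a principal more patient than the agent, it can happen that no optimal contract is finite (Proposition \ref{pr:sharp}). Unlike ZMRT, we do not obtain a closed form, and for general payoffs we do not bound the terminal date.\medskip

We work with the multipliers on the agent's incentive constraints. Their running sum is a Pareto weight on his payoff, which rises along every history and which we show can be taken bounded. While the weight is constant, gradual disclosure can be replaced by a finite wait followed by a lump of information. So if no optimal contract were finite, the weight would rise infinitely often along some history. This is easy to rule out when the recommendations on that history are periodic. We handle arbitrary sequences of recommendations with a lemma on discounted averages (Lemma \ref{le:word}), whose proof combines recurrence and convexity.\medskip

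\textbf{Related literature.} The model is a dynamic version of the persuasion problem of \citet{KG}, and ZMRT is the closest paper. In \citet{Ely} and \citet{RSV} the agent is myopic, so information cannot reward him. \citet{Ball} has a forward-looking agent, an evolving Gaussian state and quadratic payoffs, and finds the optimal policy in closed form. Our Example 4 adapts his trade-off between bias and variance. Our reduction to obedient recommendations is standard; see his Proposition 1.\medskip

In \citet{ES} and \citet{OSZ} the agent decides when to stop, and disclosure after a delay serves as a reward. We use that device in Lemma \ref{le:exit}. \citet{KSZ} develop a duality theory for persuasion in stopping problems on a compact set of dates. With the payoffs of ZMRT our problem reduces to a stopping problem, and the optimality condition in Theorem \ref{th:one}(ii) is of the kind they obtain. With general payoffs it does not reduce in this way, and the multipliers are indexed by a tree. For prices of states in static persuasion, see \citet{DK}.\medskip

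Accumulating multipliers into a Pareto weight is the method of \citet{MM}. The resulting back-loading of rewards is familiar from \citet{TW} and \citet{Ray}. \citet{GR} study the transfer of a one-dimensional stock of knowledge, which their principal completes in finite time. Here the stock is a belief, which has many dimensions and moves randomly.

\section{The problem}
The state $\omega$ is drawn once from a finite set $\Omega$, according to a prior $p$ with full support. In each period $t=1,2,\dots$, the principal sends a signal and the agent then picks an action in a finite set $A$. The set of signals is as large as the principal needs. The agent's flow payoff is $u(a,\omega)$ and the principal's is $v(a,\omega)$. Both functions are arbitrary. Each player weights the payoff of period $t$ by $(1-\delta)\delta^{t-1}$, where $\delta\in(0,1)$.\medskip

A \emph{contract} gives the distribution of each signal as a function of the state, the past signals and the past actions. The principal commits to a contract before the state is drawn. The agent observes the signals and his own actions, but not his payoffs. We write $V^*$ for the supremum of the principal's expected payoff over all pairs made of a contract and a best reply to it.\medskip

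ZMRT treat the case in which $|\Omega|=2$ and, for some action $a^*$,
\begin{equation}\label{eq:one}
v(a^*,\omega)>0 \quad\text{and}\quad v(a,\omega)=0 \qquad\text{for all }\omega\text{ and all }a\neq a^*.
\end{equation}
We impose \eqref{eq:one} only in Section \ref{sec:one} and in some examples.

\section{Optimal contracts}
We write the problem as an infinite linear program, characterize its solutions by prices, and then state the main theorem.

\subsection{A linear formulation}
For $a\in A$, define vectors $r_a,v_a\in\RR^\Omega$ by
\[r_a(\omega):=\max_{b\in A}u(b,\omega)-u(a,\omega),\qquad v_a(\omega):=v(a,\omega).\]
The agent minimizes his discounted \emph{regret} $r$. For $x\in\RR_+^\Omega$, let
\[R(x):=\min_{b\in A}r_b\cdot x .\]
At a belief, $R$ is the value of learning the state, which is $M-m$ in the notation of ZMRT. The function $R$ is nondecreasing, positively homogeneous and superadditive. Action $a$ is a static best reply at $x$ if $r_a\cdot x=R(x)$. We write $|x|$ for the sum of the coordinates of a vector, and $\|v\|:=\max_{a,\omega}|v(a,\omega)|$.\medskip

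A \emph{history} $h$ is a finite sequence of actions. Its length is $|h|$, its last action is $a(h)$, and $h^-$ is $h$ without its last action. We write $k\succeq h$ if $k$ begins with $h$. Sums over histories exclude the empty history $\emptyset$.

A \emph{plan from} $x\in\RR_+^\Omega$ is a family of vectors $x_h\in\RR^\Omega_+$ with $x_\emptyset=x$ and $\sum_a x_{ha}=x_h$ for all $h$. When $x=p$, the number $x_h(\omega)$ is the probability that the state is $\omega$ and that play begins with $h$. Let
\[V:=(1-\delta)\sum_h\delta^{|h|-1}v_{a(h)}\cdot x_h,\qquad
C_h:=(1-\delta)\sum_{k\succeq h}\delta^{|k|-|h|}r_{a(k)}\cdot x_k,\qquad C:=\sum_{a\in A} C_a .\]
These are the principal's payoff, the agent's regret from $h$ on (weighted by the probability of $h$), and his total regret. The plan is \emph{obedient} if
\begin{equation}\label{eq:ob}
C_h\leq r_b\cdot x_h\qquad\text{for all }h\neq\emptyset\text{ and all }b\in A.
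\end{equation}

\begin{proposition}\label{pr:plan}
A plan from $p$ is induced by some contract and some best reply to it if and only if it is obedient.
\end{proposition}

\begin{proof}
Take a contract and a best reply. Modify the agent's strategy as follows: when his past actions are $h^-$ and he is about to play $a(h)$, he plays $b$ forever. His regret changes by $\delta^{|h|-1}(r_b\cdot x_h-C_h)$, so \eqref{eq:ob} holds.

Conversely, take an obedient plan. As long as the agent has obeyed, let the principal recommend $a$ after $h$ with probability $x_{ha}(\omega)/x_h(\omega)$. After any disobedience, let her send a constant signal. An agent who first disobeys the last recommendation of $h$ learns nothing more, so his weighted regret from then on is at least $R(x_h)\geq C_h$. Summing over the disjoint events of first disobedience shows that obeying is a best reply.
\end{proof}

\emph{Full disclosure} is a plan that, in each state $\omega$, repeats an action with $r_a(\omega)=0$. It is obedient. The obedient plans from $x$ form a compact set in the product topology, on which $V$ and $C$ are continuous. Hence an optimal plan exists.\medskip

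A plan \emph{ends by date} $T\geq1$ if $x_{ha}=0$ whenever $|h|\geq T$ and $a\neq a(h)$. It is \emph{finite} if it ends by some date. From date $T$ on, the recommendation and the belief do not change. Moreover $C_h=r_{a(h)}\cdot x_h$ for $|h|\geq T$, so obedience means that the repeated action is a static best reply. The best obedient plan from $p$ that ends by $T$ solves a finite linear program, whose value we denote by $V_T$.

\subsection{Prices}
A \emph{price system} assigns a vector $\mu_h\in\RR^A_+$ to each $h\neq\emptyset$, in such a way that the numbers
\[\Lambda_h:=\sum_{k\preceq h}|\mu_k|,\qquad \Lambda_\emptyset:=0,\]
are bounded uniformly in $h$. Up to discounting, $\mu_h(b)$ is a multiplier on \eqref{eq:ob}. Define
\[g_h:=(1-\delta)\big(v_{a(h)}-\Lambda_h r_{a(h)}\big)+\sum_b\mu_h(b)r_b,\qquad
L_h(\omega):=\sup_{a_1,a_2,\dots}\ \sum_{s\geq1}\delta^{s-1}g_{ha_1\dots a_s}(\omega).\]
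The first term of $g_h$ is the flow surplus when the agent has weight $\Lambda_h$. The second term favors states in which his deviations would be costly. The vectors $g_h$ and $L_h$ are uniformly bounded, and $L_h=\max_a(g_{ha}+\delta L_{ha})$ coordinate by coordinate.

\begin{theorem}\label{th:dual}
There is a price system with $L_\emptyset\cdot p=V^*$. Given any such system, an obedient plan from $p$ is optimal if and only if, for all $h\neq\emptyset$,
\begin{itemize}
\item[(i)] $L_{h^-}(\omega)=g_h(\omega)+\delta L_h(\omega)$ whenever $x_h(\omega)>0$, and
\item[(ii)] $C_h=r_b\cdot x_h$ whenever $\mu_h(b)>0$.
\end{itemize}
\end{theorem}

Given the prices, the principal thus chooses a path of actions for each state separately. The point that needs care is the boundedness of $\Lambda_h$, because the constraints \eqref{eq:ob} cannot in general all hold strictly. Once the agent's weight is high enough, full disclosure is the best continuation and no further multiplier is needed. We then only have to bound one last increase of the weight, which is a finite-dimensional matter.

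\subsection{Optimality of finite contracts}
Our main result is the following.

\begin{theorem}\label{th:finite}
For all finite $\Omega$ and $A$, all payoffs $u$ and $v$, every prior and every $\delta\in(0,1)$, some optimal plan is finite. More precisely, every optimal plan gives both players the same payoffs as some finite obedient plan.
\end{theorem}

To see where finiteness comes from, suppose first that the agent's weight stays constant for a while. The principal is then indifferent about when she repays him. She can ask for the same action several times without disclosing anything, and then move to the continuation he likes best among those that are optimal at this weight. The promise she owes him grows geometrically during the wait, so the wait is finite.

Suppose next that the weight rises infinitely often along a history, toward a limit $\Lambda$, and that the same costly action is requested throughout. In the limit, prices say that requesting this action at weight $\Lambda$ is at least as good as any obedient continuation. At every finite date the weight is below $\Lambda$, so the request is strictly cheaper. Postponing the continuation by one more request would then be strictly profitable at the current prices, which contradicts optimality. The proof in Appendix \ref{app:finite} makes this comparison with a well-chosen block of actions in place of a single action.

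\begin{corollary}\label{co:lp}
We have $V^*=V_T$ for all large $T$. In particular, $V^*$ is rational if $u$, $v$, $p$ and $\delta$ are. For every $\bar C\geq0$, the problem with the additional constraint $C\leq\bar C$ also has a finite solution.
\end{corollary}

\begin{proof}
Only the last claim needs an argument. If $\bar C=0$, full disclosure with ties broken in the principal's favor is a solution. If $\bar C>0$, full disclosure satisfies the new constraint strictly. The attainable pairs $(C,V)$ form a compact convex set, so a solution exists and maximizes $V-\Lambda C$ over all obedient plans for some $\Lambda\geq0$. Apply Theorem \ref{th:finite} to the payoffs $v_a-\Lambda r_a$.
\end{proof}

\subsection{Properties of the contract with one preferred action}\label{sec:one}
Assume \eqref{eq:one}. Write $\pi:=v_{a^*}$ for the principal's benefit, $c:=r_{a^*}$ for the agent's opportunity cost, and $\rho(\omega):=\pi(\omega)/c(\omega)\in(0,\infty]$. A \emph{schedule} is a sequence $p\geq x_1\geq x_2\geq\dots\geq0$ in $\RR^\Omega$ such that
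\[C_t:=(1-\delta)\sum_{s\geq t}\delta^{s-t}c\cdot x_s\leq R(x_t)\qquad\text{for all }t\geq1.\]
Its \emph{value} is $(1-\delta)\sum_t\delta^{t-1}\pi\cdot x_t$. It describes the following contract. The principal privately draws a duration $\theta\in\{0,1,\dots,\infty\}$ with $\Pr(\omega,\theta\geq t)=x_t(\omega)$. She recommends $a^*$ for $\theta$ periods and then announces the state, provided the agent has obeyed. Given vectors $\mu_t\in\RR^A_+$, put
\[\Lambda_t:=\sum_{s\leq t}|\mu_s|,\qquad g_t:=(1-\delta)(\pi-\Lambda_tc)+\sum_b\mu_t(b)r_b .\]

\begin{theorem}\label{th:one}
Assume \eqref{eq:one}, with any finite number of states.
\begin{itemize}
\item[(i)] The highest value of a schedule is $V^*$. It is attained by a schedule that is constant from some date $T$ on. Either $x_T=0$, or $a^*$ is a static best reply at the belief $x_T/|x_T|$.
\item[(ii)] There are $N$ and vectors $\mu_t\in\RR^A_+$, zero for $t>N$, with the following property. A schedule is optimal if and only if $\theta$ almost surely maximizes $\sum_{t\leq\theta}\delta^{t-1}g_t(\omega)$, and $C_t=r_b\cdot x_t$ whenever $\mu_t(b)>0$. In every optimal schedule, almost surely, $\theta=\infty$ if $\rho(\omega)>\Lambda_N$, and $\theta\leq N$ if $\rho(\omega)<\Lambda_N$.
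\item[(iii)] Suppose that $a^*$ is a static best reply at no belief, so that $\gamma:=\max_{q\in\Delta(\Omega)}R(q)/(c\cdot q)<1$. Let $\omega^*$ maximize $\rho$. In some optimal schedule, almost surely,
\[\theta\leq1+\frac{\delta}{(1-\delta)(1-\gamma)}\left(1+\log^+\frac{R(p)}{c(\omega^*)p(\omega^*)}\right),\]
where $\log^+:=\max(\log,0)$.
\end{itemize}
\end{theorem}

\textbf{Computation.} For each $n$, consider two linear programs. The first maximizes the value over schedules that are constant from date $n$ on. The second minimizes
\begin{equation}\label{eq:D}
D(\mu):=\sum_\omega p(\omega)\max_{\theta}\sum_{t\leq\theta}\delta^{t-1}g_t(\omega)
\end{equation}
over sequences $\mu$ that vanish after date $n$; only $\theta\in\{0,\dots,n,\infty\}$ then matters. Each program has $O(n(|\Omega|+|A|))$ variables and constraints. By Appendix \ref{app:one}, their values enclose $V^*$, and both equal $V^*$ for large $n$. Raising $n$ until they agree yields an optimal contract and a proof of its optimality.\medskip

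\textbf{Duration.} The order $1/(1-\delta)$ in (iii) cannot be improved at any prior with $R(p)>0$. Indeed, let $\kappa:=R(p)/(c\cdot p)$ and $\delta\geq1-\kappa$. The random disclosure policy of ZMRT is the schedule $x_t=\lambda^{t-1}p$ with $(1-\delta)/(1-\delta\lambda)=\kappa$, and its value is $\kappa\,\pi\cdot p$. A schedule with $\theta\leq T$ has value at most $(1-\delta)T\,\pi\cdot p$. It can be optimal only if $T\geq\kappa/(1-\delta)$.\medskip

\textbf{Order of disclosure.} By (ii), the ratio $\rho$ determines which states are eventually disclosed. It does not determine the order, because the principal may keep an expensive state hidden in order to keep the agent uncertain. Several of our examples use the following \emph{guessing problem}. Each state carries a bit. Actions $a_0$ and $a_1$ guess the bit, and pay the agent $1$ if the guess is right and $0$ otherwise. Action $a^*$ pays him $1-\bar c$. Thus $c\equiv\bar c$, $r_{a_0}+r_{a_1}\equiv1$, and $R(x)\leq|x|/2$.\medskip

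\textbf{\textit{Example 1.}} There are three states, with bits $(0,1,1)$, prior $(\frac14,\frac12,\frac14)$ and $\pi=(1,2,3)$. Let $\bar c=1$ and $\delta=\frac12$. Every schedule satisfies $\frac12|x_1|+\frac14|x_2|\leq C_1\leq R(x_1)\leq\frac12|x_1|$. So $x_2=0$, and $x_1$ gives the two bits equal weight. The unique optimum is $x_1=(\frac14,0,\frac14)$. The state with the middle ratio is disclosed first.

\section{Final Discussion}
Theorem \ref{th:finite} assumes finitely many states, finitely many actions and a common discount factor, and it lets the terminal date depend on the prior. Appendix \ref{app:ex} shows that none of these qualifications can be dropped.

\begin{proposition}\label{pr:sharp}
There is a problem with two states and three actions in which no single date $T$ satisfies $V_T=V^*$ at all priors. Moreover, each of the following classes contains a problem in which an optimal contract exists but no optimal contract is finite:
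\begin{itemize}
\item[(a)] countably many states, three actions and bounded payoffs;
\item[(b)] two states, a compact interval of actions and continuous payoffs;
\item[(c)] two states, three actions and a principal more patient than the agent.
\end{itemize}
\end{proposition}

In (a), the principal can always concentrate the agent's remaining effort on still more profitable states. In (b), a small distortion of the action has a first-order benefit and a second-order cost, so she never stops asking for one. In (c), she gains from postponing his effort.\medskip

We leave one question open. Switching to full disclosure at date $T$ shows that $V^*-V_T\leq2\|v\|\delta^{T-1}$, and Theorem \ref{th:finite} shows that the gap is eventually zero. But the proof is by contradiction. Outside the class \eqref{eq:one}, we have no procedure that recognizes when the gap has closed.

\appendix
\section{Proofs}
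\subsection{Mathematical preliminaries}
We use two standard facts.
\begin{itemize}
\item[(H)] For every matrix $Q$ there is a constant $H$ such that, whenever the system $Q\nu\leq e$ has a solution, it has one with $\sum_j|\nu_j|\leq H\max_i\max(-e_i,0)$ \citep{Hoffman}.
\item[(R)] Let $Z\subseteq\RR^n$ be convex, with relative interior $\ri Z$. The open segment between a point of $Z$ and a point of $\ri Z$ lies in $\ri Z$. If $Q$ is linear, then $Q(\ri Z)=\ri(QZ)$ \citep[Theorems 6.1 and 6.6]{Rock}.
\end{itemize}\medskip

Give $A^{\mathbb N}$ the product topology, and let $S$ be the shift, which deletes the first letter of a sequence. Given vectors $\ell_a\in\RR^n$, $a\in A$, define the continuous map
\[\phi(\beta):=(1-\delta)\sum_{s\geq1}\delta^{s-1}\ell_{\beta_s},\qquad\beta\in A^{\mathbb N}.\]
For a nonempty finite word $w$, let $w^\infty$ be the sequence that repeats $w$ forever.

\begin{lemma}\label{le:word}
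Let $\alpha\in A^{\mathbb N}$, and let $X$ be the set of limit points of the sequence $(S^t\alpha)_t$. Some word $w$ occurs infinitely often in $\alpha$ and satisfies $\phi(w^\infty)\in\conv\phi(X)$.
\end{lemma}

\begin{proof}
The set $X$ is nonempty and compact, and $SX\subseteq X$. As in Birkhoff's recurrence theorem, Zorn's lemma gives a minimal nonempty closed set $Y\subseteq X$ with $SY\subseteq Y$. For $\beta\in Y$, the limit points of $(S^t\beta)_t$ form such a set, and so they fill $Y$. Hence $\beta$ returns infinitely often to each of its neighborhoods. Below, open sets are relative to $Y$.\medskip

\textsc{Claim.} \emph{There are an open set $U\subseteq Y$ and a point $\beta\in U$ with $\phi(\beta)\in\ri\conv\phi(U)$.}\medskip

We prove the claim for all choices of the vectors $\ell_a$, by induction on $n$. It is clear if $\phi$ is constant on some nonempty open set, which covers $n=0$. Assume that $\phi$ is constant on no such set.

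Call a unit vector $\xi$ a \emph{chord direction at} $\beta\in Y$ if every neighborhood of $\beta$ contains pairs $\beta',\beta''$ for which $\phi(\beta'')-\phi(\beta')$ is nonzero and has direction arbitrarily close to $\xi$. Then $-\xi$ is one too. By compactness of the unit sphere, some $\xi$ is a chord direction at some point. The set of points at which this $\xi$ is a chord direction is closed. It is also mapped into itself by $S$, because
\[\phi(S\beta'')-\phi(S\beta')=\delta^{-1}\big(\phi(\beta'')-\phi(\beta')\big)\]
whenever $\beta'$ and $\beta''$ have the same first letter. By minimality, $\xi$ is a chord direction at every point of $Y$.

Let $Q$ be the orthogonal projection on $\xi^\perp$. The induction hypothesis, applied to the vectors $Q\ell_a$, gives an open set $U$ and $\beta\in U$ with $Q\phi(\beta)\in\ri(QZ)$, where $Z:=\conv\phi(U)$. By (R), $\phi(\beta)+\lambda\xi\in\ri Z$ for some $\lambda\in\RR$. If $\lambda=0$, we are done. Otherwise, replacing $\xi$ by $-\xi$ if necessary, assume $\lambda>0$. Choose $\beta'_j,\beta''_j\in U$ converging to $\beta$ such that
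\[\phi(\beta''_j)=\phi(\beta'_j)+\varepsilon_j\xi_j,\qquad\varepsilon_j>0,\quad\varepsilon_j\to0,\quad\xi_j\to\xi.\]
The points $\phi(\beta'_j)+\lambda\xi_j$ lie in the affine hull of $Z$ and converge to $\phi(\beta)+\lambda\xi$. So they lie in $\ri Z$ for large $j$. When also $\varepsilon_j<\lambda$, the point $\phi(\beta''_j)$ lies strictly between $\phi(\beta'_j)\in Z$ and $\phi(\beta'_j)+\lambda\xi_j$. By (R) it belongs to $\ri Z$, and the claim holds for $U$ and $\beta''_j$.\medskip

Now take $U$ and $\beta$ as in the claim, and let $Z:=\conv\phi(U)$. There are arbitrarily large $N$ with $S^N\beta\in U$. For such an $N$, let $w:=\beta_1\dots\beta_N$. Since $\phi(\beta)=(1-\delta^N)\phi(w^\infty)+\delta^N\phi(S^N\beta)$,
\[\phi(w^\infty)=\phi(\beta)+\frac{\delta^N}{1-\delta^N}\big(\phi(\beta)-\phi(S^N\beta)\big).\]
This point lies in the affine hull of $Z$, and tends to $\phi(\beta)\in\ri Z$ as $N$ grows. For large $N$ it therefore lies in $Z\subseteq\conv\phi(X)$. Finally, $w$ occurs infinitely often in $\alpha$ because $\beta\in X$.
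\end{proof}

\subsection{Theorem \ref{th:dual}}
\subsubsection{An identity}
Fix a price system, a history $h$ (possibly empty) and a plan $(x_k)$ from some $x$. All the sums below converge absolutely. Exchanging the order of summation gives
\[\sum_k\delta^{|k|-1}|\mu_{hk}|C_k=(1-\delta)\sum_k\delta^{|k|-1}(\Lambda_{hk}-\Lambda_h)\,r_{a(k)}\cdot x_k,\]
and hence
\begin{equation}\label{eq:lag}
V-\Lambda_hC+\sum_k\delta^{|k|-1}\sum_b\mu_{hk}(b)(r_b\cdot x_k-C_k)=\sum_k\delta^{|k|-1}g_{hk}\cdot x_k .
\end{equation}
Since $\sum_ax_{ka}=x_k$, the sum $\sum_k\delta^{|k|-1}(L_{hk^-}-\delta L_{hk})\cdot x_k$ telescopes to $L_h\cdot x$. Therefore
\begin{multline}\label{eq:gap}
L_h\cdot x-(V-\Lambda_hC)\\
=\sum_k\delta^{|k|-1}\Big[(L_{hk^-}-g_{hk}-\delta L_{hk})\cdot x_k+\sum_b\mu_{hk}(b)(r_b\cdot x_k-C_k)\Big].
\end{multline}
If the plan is obedient, every term on the right is nonnegative. Thus
\begin{equation}\label{eq:weak}
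V-\Lambda_hC\leq L_h\cdot x\qquad\text{for every }h\text{ and every obedient plan from }x.
\end{equation}
In particular $V^*\leq L_\emptyset\cdot p$. The characterization of optimal plans follows from \eqref{eq:gap} with $h=\emptyset$. It remains to find a price system with $L_\emptyset\cdot p\leq V^*$.

\subsubsection{Finitely many constraints}
Fix $N$. The plans from $p$ that end by $N+1$ form a polytope, on which $V$ and the $C_h$ are linear. Let $W_N$ be the maximum of $V$ on this polytope, subject to \eqref{eq:ob} for $|h|\leq N$ only. Switching to full disclosure at date $N+1$ does not raise any $C_h$, and makes such a plan obedient. So $W_N\leq V^*+2\|v\|\delta^N$.

By linear programming duality, there are vectors $\mu_h\geq0$, zero for $|h|>N$, such that $W_N$ is the maximum of the Lagrangian on the polytope. By \eqref{eq:lag}, the Lagrangian is $\sum_h\delta^{|h|-1}g_h\cdot x_h$. Its maximum is $L_\emptyset\cdot p$: the weight $\Lambda_h$ is constant after date $N$, so in each state some best path of actions is constant from date $N+1$ on. Hence $L_\emptyset\cdot p=W_N$.

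\subsubsection{A bound independent of $N$}
Let $\bar v(\omega):=\max\{v_a(\omega):r_a(\omega)=0\}$, and choose $\bar\Lambda\geq0$ such that $v_a-\bar\Lambda r_a\leq\bar v$ for all $a$. In any price system $L_h\geq\bar v$, as one sees by repeating the action that defines $\bar v(\omega)$. Equality holds if $\Lambda_h\geq\bar\Lambda$ and all multipliers strictly after $h$ vanish.

In the system just constructed, consider any $h$ with $\Lambda_{h^-}\leq\bar\Lambda<\Lambda_h$, and let $a:=a(h)$. Since $g_h+\delta\bar v\leq L_{h^-}$, the vector $\nu=\mu_h$ solves
\begin{gather*}
\nu\geq0,\qquad\sum_b\nu(b)\geq\bar\Lambda-\Lambda_{h^-},\\
\sum_b\nu(b)\big(r_b-(1-\delta)r_a\big)\leq L_{h^-}-(1-\delta)(v_a-\Lambda_{h^-}r_a)-\delta\bar v .
\end{gather*}
The last right-hand side is at least $(1-\delta)(\bar v-v_a)$. So $\nu=0$ violates no inequality by more than $\max(\bar\Lambda,2\|v\|)$. The matrix of the system depends on $h$ only through $a$. By (H), there is a solution with $|\nu|\leq B$, where $B$ depends neither on $h$ nor on $N$.

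At every such $h$, replace $\mu_h$ by this solution and set all later multipliers to zero. Use primes for the new system. Then $\Lambda'_k\leq\bar\Lambda+B$ for all $k$. At every modified $h$, we have $L'_h=\bar v$ and $g'_h+\delta L'_h\leq L_{h^-}$. If $\Lambda_k\leq\bar\Lambda$ and $|k|=N$, then $L'_k=L_k$. Backward induction gives $L'_k\leq L_k$ whenever $\Lambda_k\leq\bar\Lambda$ and $|k|\leq N$. In particular, $L'_\emptyset\cdot p\leq W_N$.

Let $N\to\infty$ along a subsequence on which every $\mu'_h$ converges. The limit is a price system. The vectors $g'_h$ are bounded uniformly in $h$ and $N$, so $L'_\emptyset$ converges to the vector $L_\emptyset$ of the limit system. That vector satisfies $L_\emptyset\cdot p\leq V^*$.\qed

\subsection{Theorem \ref{th:finite}}\label{app:finite}
Fix a price system with $L_\emptyset\cdot p=V^*$.

\subsubsection{Steps and faces}
Let $K$ be the set of triples $(x,C,V)$ generated by obedient plans from arbitrary $x\in\RR^\Omega_+$. Call a triple \emph{finite} if some finite obedient plan generates it. Sums and nonnegative multiples of obedient plans are obedient. So $K$ is a convex cone, and so is the set of finite triples.

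For $z=(x,C',V')\in K$ and $a\in A$, let
\[\Gamma_az:=\big(x,\ (1-\delta)r_a\cdot x+\delta C',\ (1-\delta)v_a\cdot x+\delta V'\big).\]
This triple is generated by recommending $a$ once and then following a plan for $z$. If its regret is at most $R(x)$, we call it a \emph{step}, with action $a$ and continuation $z$. A step belongs to $K$, and it is finite if its continuation is. Splitting a plan by its first recommendation shows that every element of $K$ is a sum of $|A|$ steps.

For a history $h$ and $I\subseteq\Omega$, define
\[F(h,I):=\{(x,C,V)\in K:\ \supp x\subseteq I,\ V-\Lambda_hC=L_h\cdot x\}.\]
This is a convex cone, and its elements are determined by $(x,C)$. By \eqref{eq:weak}, if a sum of elements of $K$ lies in $F(h,I)$, then so does each summand. The triple of every optimal plan lies in $F(\emptyset,\Omega)$. We show that all elements of $F(\emptyset,\Omega)$ are finite.\medskip

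Let $y=\Gamma_az=(x,C,V)$ be a step in $F(h,I)$, with $z=(x,C',V')$. Apply \eqref{eq:gap} to the plan that recommends $a$ and then follows an obedient plan for $z$. All terms vanish. The terms with $k=a$, and those with $|k|\geq2$, give
\begin{equation}\label{eq:step}
\begin{gathered}
L_h=g_{ha}+\delta L_{ha}\ \text{ on }\supp x,\qquad C=R(x)\ \text{ if }\mu_{ha}\neq0,\\
z\in F(ha,\supp x).
\end{gathered}
\end{equation}
Since $C\leq R(x)\leq r_a\cdot x$, the step is of one of three kinds.\medskip

It is \emph{terminal} if $C=r_a\cdot x$. Then $a$ is a static best reply at $x$, so $y^0:=(x,r_a\cdot x,v_a\cdot x)$ is a finite triple. As $y=(1-\delta)y^0+\delta z$, we have $y^0\in F(h,I)$. The triples $y$ and $y^0$ have the same first two components, so $y=y^0$. Terminal steps are thus finite.

It is \emph{internal} if $C<r_a\cdot x$ and $\mu_{ha}=0$. Then $C'<C$ and $\Lambda_{ha}=\Lambda_h$. Applying \eqref{eq:weak} to $z$ at $h$, and to $y$ at $ha$, gives
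\[L_{ha}\cdot x=V'-\Lambda_hC'\leq L_h\cdot x=V-\Lambda_hC\leq L_{ha}\cdot x.\]
Equality holds throughout, and therefore
\begin{equation}\label{eq:int}
z\in F(h,I)\qquad\text{and}\qquad(v_a-\Lambda_hr_a)\cdot x=L_h\cdot x .
\end{equation}

It is an \emph{exit} if $C<r_a\cdot x$ and $\mu_{ha}\neq0$. Then $C=R(x)<r_a\cdot x$ and $\Lambda_{ha}>\Lambda_h$.

\subsubsection{A constant weight}
\begin{lemma}\label{le:exit}
If every exit in $F(h,I)$ is finite, then every element of $F(h,I)$ is finite.
\end{lemma}

\begin{proof}
Write $F:=F(h,I)$. Every element of $F$ is a sum of steps in $F$, so it suffices to treat an internal step $y=\Gamma_az=(x,C,V)$, with $z=(x,C',V')$.

By compactness, among the elements of $F$ with first component $x$ there is one with least regret, say $z^0=(x,C^0,V^0)$. Write $z^0$ as a sum of steps in $F$. None of them is internal: by \eqref{eq:int}, replacing an internal step by its continuation would keep the sum in $F$ and lower its regret. They are all terminal steps or exits, so $z^0$ is finite.

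Define $z^{j+1}:=\Gamma_az^j$, using the same formula whether or not $z^j\in K$. Since $z\in F$, we have $C^0\leq C'<r_a\cdot x$. So the regret $C^j$ of $z^j$ increases strictly to $r_a\cdot x$. Choose $j$ with $C^j\leq C'<C^{j+1}$. Then
\[C^{j+1}=(1-\delta)r_a\cdot x+\delta C^j\leq(1-\delta)r_a\cdot x+\delta C'=C\leq R(x).\]
By induction, $z^1,\dots,z^{j+1}$ are steps and are finite. They lie in $F$ by the second part of \eqref{eq:int}. The convex combination of $z^j$ and $z^{j+1}$ with regret $C'$ is finite and lies in $F$, so it equals $z$. Hence $z$ is finite, and so is $y$.
\end{proof}

\subsubsection{A rising weight}
Suppose that $F(\emptyset,\Omega)$ has an element that is not finite. Put $h_0:=\emptyset$ and $I_0:=\Omega$. Whenever $F(h_{t-1},I_{t-1})$ has such an element, Lemma \ref{le:exit} gives an exit $y_t=\Gamma_{a_t}z_t$ in it that is not finite. Let $h_t:=h_{t-1}a_t$, and let $I_t\subseteq I_{t-1}$ be the support of the first component of $y_t$. The continuation $z_t$ is not finite, and it lies in $F(h_t,I_t)$ by \eqref{eq:step}. So the construction never stops, and yields a sequence $\alpha:=(a_1,a_2,\dots)$. In the rest of this proof we abbreviate the subscript $h_t$ to $t$.\medskip

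The sets $I_t$ are nonempty and decreasing, so they equal a fixed set $I$ from some date $t_0$ on. From now on, all vectors are restricted to $I$. By \eqref{eq:step},
\begin{equation}\label{eq:rec}
L_{s-1}=g_s+\delta L_s\qquad\text{for all }s\geq t_0 .
\end{equation}
The weights $\Lambda_s$ increase strictly to a finite limit $\Lambda$, so $\mu_s\to0$. Define $\phi$ with the vectors $\ell_a:=v_a-\Lambda r_a$. Then $g_s-(1-\delta)\ell_{a_s}\to0$. As the $L_s$ are bounded, \eqref{eq:rec} gives $L_s=\sum_{j\geq1}\delta^{j-1}g_{s+j}$ for $s\geq t_0$, and thus
\begin{equation}\label{eq:lim}
L_s-\phi(S^s\alpha)\to0 .
\end{equation}

Let $X$ and $w$ be as in Lemma \ref{le:word}. Let $N$ be the length of $w$, and choose $t\geq t_0$ with $w=a_t\dots a_{t+N-1}$. The exit $y_t$ has the form $(x,R(x),V)$, with $\supp x=I$ and $r_{a_t}\cdot x>R(x)$. We keep this triple fixed and evaluate it at the prices of every date. Define
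\[G_s:=L_s\cdot x+\Lambda_sR(x).\]
By \eqref{eq:weak}, $G_s\geq V$ for all $s$. Also $G_{t-1}=V$, because $y_t\in F(h_{t-1},I_{t-1})$. Taking limits along subsequences and using \eqref{eq:lim}, we get $\phi(\beta)\cdot x+\Lambda R(x)\geq V$ for all $\beta\in X$. Since $\phi(w^\infty)\in\conv\phi(X)$,
\begin{equation}\label{eq:per}
\phi(w^\infty)\cdot x+\Lambda R(x)\geq V.
\end{equation}

For $s\geq t$, equation \eqref{eq:rec} and $\Lambda_{s-1}=\Lambda_s-|\mu_s|$ give
\begin{align*}
G_{s-1}&=(1-\delta)\Big[v_{a_s}\cdot x-\Lambda_s\big(r_{a_s}\cdot x-R(x)\big)\Big]+\sum_b\mu_s(b)\big(r_b\cdot x-R(x)\big)+\delta G_s\\
&\geq(1-\delta)\big[\ell_{a_s}\cdot x+\Lambda R(x)\big]+\delta G_s .
\end{align*}
The inequality holds because $\Lambda_s<\Lambda$ and $r_b\cdot x\geq R(x)$ for all $b$. It is strict for $s=t$, because $r_{a_t}\cdot x>R(x)$. Combining these inequalities for $s=t,\dots,t+N-1$, and then using \eqref{eq:per}, we obtain
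\[V=G_{t-1}>(1-\delta^N)\big[\phi(w^\infty)\cdot x+\Lambda R(x)\big]+\delta^NG_{t+N-1}\geq V.\]
This contradiction completes the proof.\qed

\subsection{Theorem \ref{th:one}}\label{app:one}
\subsubsection{Part (i)}
In the contract described by a schedule, obeying is a best reply, by the argument of Proposition \ref{pr:plan}. The principal gets at least the value of the schedule, so this value is at most $V^*$.

Conversely, take an obedient plan from $p$. Let $H_j$ be the set of histories whose last action is the $j$th occurrence of $a^*$, and define
\[\hat x_j:=\sum_{h\in H_j}\delta^{|h|-j}x_h .\]
The histories in $H_j$ describe disjoint events, so $\hat x_1\leq p$. Each $k\in H_{j+1}$ extends a unique $h\in H_j$, and $|k|-(j+1)\geq|h|-j$. Hence $\hat x_{j+1}\leq\hat x_j$. The regret of actions other than $a^*$ is nonnegative, so for all $j$ and $b$,
\[(1-\delta)\sum_{i\geq j}\delta^{i-j}c\cdot\hat x_i\leq\sum_{h\in H_j}\delta^{|h|-j}C_h\leq r_b\cdot\hat x_j .\]
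Thus $(\hat x_j)$ is a schedule, and by \eqref{eq:one} its value is the payoff $V$ of the plan. If the plan ends by $T$, then $x_{ha^*}=x_h$ for all $h\in H_j$ with $j\geq T$, so the schedule is constant from $T$ on. Its constraint at $T$ then reads $c\cdot\hat x_T\leq R(\hat x_T)$. Part (i) now follows from Theorem \ref{th:finite}.

\subsubsection{Part (ii)}
For any schedule and any summable sequence $(\mu_t)$ in $\RR^A_+$, the computation behind \eqref{eq:lag} gives
\begin{equation}\label{eq:sched}
\text{value}+\sum_t\delta^{t-1}\sum_b\mu_t(b)(r_b\cdot x_t-C_t)=\EE\Big[\sum_{t\leq\theta}\delta^{t-1}g_t(\omega)\Big]\leq D(\mu),
\end{equation}
with $D$ defined in \eqref{eq:D}. So $V^*\leq D(\mu)$, and the value of a schedule equals $D(\mu)$ if and only if the two conditions in (ii) hold.

Take a price system from Theorem \ref{th:dual}, and let $\mu_t$ be its multiplier at the history that repeats $a^*$ exactly $t$ times. Since $L_h\geq\bar v\geq0$ for all $h$, we have $L_\emptyset(\omega)\geq\sum_{t\leq\theta}\delta^{t-1}g_t(\omega)$ for all $\theta$. Hence $D(\mu)=V^*$, and every optimal schedule satisfies the two conditions.

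Suppose that infinitely many $\mu_t$ are nonzero, so that $\Lambda_t<\Lambda:=\lim_s\Lambda_s$ for all $t$. If $\rho(\omega)\geq\Lambda$, then $g_t(\omega)>0$ for all $t$. If $\rho(\omega)<\Lambda$, then $g_t(\omega)<0$ for all $t\geq N$, for some $N$ that we take common to all such states. Now set $\mu_t$ to zero for $t>N$. At these dates $g_t$ becomes $(1-\delta)(\pi-\Lambda_Nc)$. This is positive in the first group of states, and at most $g_N<0$ in the second. So the maximizing durations are unchanged in every state. An optimal schedule still satisfies the two conditions, and the new sequence also has $D(\mu)=V^*$.

We may therefore assume that $\mu_t=0$ for $t>N$. If $\rho(\omega)>\Lambda_N$, then $g_t(\omega)>0$ for all $t$, so $\theta=\infty$. If $\rho(\omega)<\Lambda_N$, then $g_t(\omega)<0$ for all $t>N$, so $\theta\leq N$.

\subsubsection{Part (iii)}
The hypothesis implies $c(\omega)>0$ for all $\omega$. Suppose first that $\omega^*$ is the only maximizer of $\rho$. Take an optimal schedule and any $T\geq2$ with $x_T\neq0$. The duration $T-1$ is available in every state, so the first condition in (ii) gives $\sum_{t\geq T}\delta^{t-T}g_t\cdot x_t\geq0$. By the second condition and the computation behind \eqref{eq:lag}, this inequality reads
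\[(1-\delta)\sum_{t\geq T}\delta^{t-T}\pi\cdot x_t\geq\Lambda_{T-1}C_T.\]
As $R(x_T)\geq C_T>0$, the vector $x_T$ is not concentrated on $\omega^*$. The left-hand side is therefore less than $\rho(\omega^*)C_T$, and $\Lambda_{T-1}<\rho(\omega^*)$. It follows that $g_t(\omega^*)>0$ for $t<T$, and hence that $x_t(\omega^*)=p(\omega^*)$ for $t<T$.

Let $\eta:=c(\omega^*)p(\omega^*)$. For $t<T$ we have $c\cdot x_t\geq\eta$ and $C_t\leq\gamma\,c\cdot x_t$, so
\[C_t-C_{t+1}=\frac{1-\delta}{\delta}(c\cdot x_t-C_t)\geq\frac{(1-\delta)(1-\gamma)}{\delta}\max(C_t,\eta).\]
Since $C_1\leq R(p)$,
\[(T-1)\frac{(1-\delta)(1-\gamma)}{\delta}\leq\sum_{t<T}\frac{C_t-C_{t+1}}{\max(C_t,\eta)}\leq\int_0^{R(p)}\frac{ds}{\max(s,\eta)}\leq1+\log^+\frac{R(p)}{\eta}.\]
This is the stated bound.

If $\rho$ has several maximizers, raise $\pi(\omega^*)$ by $\varepsilon>0$. This changes neither the bound nor the set of schedules, which is compact. As $\varepsilon\to0$, any limit point of the optimal schedules is optimal for $\pi$ and satisfies the bound.\qed

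\section{A Formal Discussion of the Assumptions}\label{app:ex}
The four examples below prove Proposition \ref{pr:sharp}. Examples 2, 3 and 5 are guessing problems, as defined in Section \ref{sec:one}.

\subsection{The terminal date}
\textbf{\textit{Example 2.}} The state is the bit, $\bar c=\frac14$, $\pi=(2,1)$, and $p=(1-q,q)$ with $q<\frac14$. Action $a^*$ is a static best reply when the probability of state $1$ lies in $[\frac14,\frac34]$. Suppose that an optimal plan ends by $T$. By Appendix \ref{app:one}, some optimal schedule is constant from $T$ on. By the cutoff property in Theorem \ref{th:one}(ii), either $x_T(0)=1-q$ or $x_T(1)=0$. In both cases a nonzero $x_T$ would give state $1$ a probability below $\frac14$. So $x_T=0$, and $V^*\leq(1-\delta^{T-1})(2-q)$. The constant schedule $(3q,q)$ has value $7q$. Hence $\delta^{T-1}\leq(2-8q)/(2-q)$, which forces $T\to\infty$ as $q\uparrow\frac14$.

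\subsection{Infinitely many states}
\textbf{\textit{Example 3.}} The state is $(i,k)\in\{0,1\}\times\{1,2,\dots\}$, with bit $i$ and prior probability $2^{-k-1}$. Let $\delta=\frac12$, $\bar c=\frac34$ and $\pi(i,k)=3-5\cdot2^{-k}$. Proposition \ref{pr:plan}, the passage from plans to schedules, and \eqref{eq:sched} do not use the finiteness of $\Omega$. Take $\mu_t(a_0)=\mu_t(a_1)=2^{1-t}$ and $\mu_t(a^*)=0$. Then $\Lambda_t=4(1-2^{-t})$ and
\[g_t(i,k)=\tfrac12\big(7\cdot2^{-t}-5\cdot2^{-k}\big),\]
which is positive for $t\leq k$ and negative for $t>k$. The unique maximizing duration is $\theta=k$. It gives $|x_t|=2^{1-t}$ and $C_t=\frac12|x_t|=r_{a_0}\cdot x_t=r_{a_1}\cdot x_t=R(x_t)$. By \eqref{eq:sched}, this is the unique optimal schedule. It is not eventually constant, so no finite plan is optimal.

\subsection{Infinitely many actions}
In the last two examples, $q_t$ is the probability of state $1$ given the actions up to and including date $t$. Given the same information, $\mathcal C_t$ is the agent's expected normalized regret from date $t$ on, and $\EE_t$ is the expectation. As in Proposition \ref{pr:plan}, obedience means that $\mathcal C_t$ does not exceed the regret of a static best reply to $q_t$.\medskip

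\textbf{\textit{Example 4.}} Let $\Omega=\{0,1\}$ with a uniform prior, $A=[0,2]$, $u(a,\omega)=-(a-\omega)^2$, $v(a,\omega)=a$ and $\delta=\frac12$. Put $s_t:=q_t(1-q_t)$ and $d_t:=a_t-q_t$. Obedience reads $\mathcal C_t\leq s_t$, and $2\mathcal C_t=s_t+d_t^2+\EE_t\mathcal C_{t+1}$. So $d_t^2\leq\mathcal C_t-\EE_t\mathcal C_{t+1}$, and $\sum_t\EE d_t^2\leq\frac14$. By the Cauchy--Schwarz inequality, the principal's payoff satisfies
\[\frac12+\sum_t2^{-t}\EE d_t\leq\frac12+\frac1{2\sqrt3},\]
with equality if and only if $d_t=\frac{\sqrt3}{2}2^{-t}$ almost surely for all $t$. To attain the bound, use these $d_t$ and the martingale with $q_t\in\{\frac12\pm(\frac14-4^{-t})^{1/2}\}$. Then $\mathcal C_t=s_t=4^{-t}$, so obedience holds. In a finite contract $d_t=0$ for large $t$, so no finite contract is optimal.

\subsection{Unequal discount factors}
\textbf{\textit{Example 5.}} The state is the bit, the prior is uniform, $\bar c=\frac34$ and $\pi\equiv1$. The agent's discount factor is $\frac12$ and the principal's is $\delta_P\in(\frac12,1)$. Let $f_t$ be the agent's expected flow regret at belief $q_t$, so that $2\mathcal C_t=f_t+\EE_t\mathcal C_{t+1}$. Obedience implies $\mathcal C_t\leq\min(f_t,\frac12)$, and $f_t=\frac34$ when he plays $a^*$. Let $e_t:=\EE\,\mathcal C_t$, and let $z_t$ be the probability of $a^*$ at date $t$. Then
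\[e_t-e_{t+1}\geq\tfrac14z_t\qquad\text{and}\qquad2e_t-e_{t+1}\geq\tfrac34z_t .\]
Adding these with the positive weights $2\delta_P-1$ and $1-\delta_P$ gives $e_t-\delta_Pe_{t+1}\geq\frac14(2-\delta_P)z_t$. Since $e_1\leq\frac12$,
\[\sum_t\delta_P^{t-1}z_t\leq\frac{2}{2-\delta_P}.\]
The schedule $x_t=2^{1-t}p$ attains this bound. So in every optimal contract, $e_1=\frac12$ and both inequalities bind at all dates. This gives $e_t=\frac12z_t$ and $e_{t+1}=\frac14z_t$, and hence $z_t=2^{1-t}>0$ for all $t$. As $a^*$ is never a static best reply, no optimal contract is finite.

\begin{thebibliography}{99}
\bibitem[Ball(2023)]{Ball} Ball, I. (2023): ``Dynamic information provision: Rewarding the past and guiding the future,'' \emph{Econometrica}, 91, 1363--1391. arXiv:2303.09675.
\bibitem[Dworczak and Kolotilin(2024)]{DK} Dworczak, P. and A. Kolotilin (2024): ``The persuasion duality,'' \emph{Theoretical Economics}, 19(4). arXiv:1910.11392.
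\bibitem[Ely(2017)]{Ely} Ely, J. C. (2017): ``Beeps,'' \emph{American Economic Review}, 107, 31--53.
\bibitem[Ely and Szydlowski(2020)]{ES} Ely, J. C. and M. Szydlowski (2020): ``Moving the goalposts,'' \emph{Journal of Political Economy}, 128, 468--506.
\bibitem[Garicano and Rayo(2017)]{GR} Garicano, L. and L. Rayo (2017): ``Relational knowledge transfers,'' \emph{American Economic Review}, 107, 2695--2730.
\bibitem[Hoffman(1952)]{Hoffman} Hoffman, A. J. (1952): ``On approximate solutions of systems of linear inequalities,'' \emph{Journal of Research of the National Bureau of Standards}, 49, 263--265.
\bibitem[Kamenica and Gentzkow(2011)]{KG} Kamenica, E. and M. Gentzkow (2011): ``Bayesian persuasion,'' \emph{American Economic Review}, 101, 2590--2615.
\bibitem[Koh, Sanguanmoo, and Zhong(2024)]{KSZ} Koh, A., S. Sanguanmoo, and W. Zhong (2024): ``Persuasion and optimal stopping,'' arXiv:2406.12278.
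\bibitem[Marcet and Marimon(2019)]{MM} Marcet, A. and R. Marimon (2019): ``Recursive contracts,'' \emph{Econometrica}, 87, 1589--1631.
\bibitem[Orlov, Skrzypacz, and Zryumov(2020)]{OSZ} Orlov, D., A. Skrzypacz, and P. Zryumov (2020): ``Persuading the principal to wait,'' \emph{Journal of Political Economy}, 128, 2542--2578.
\bibitem[Ray(2002)]{Ray} Ray, D. (2002): ``The time structure of self-enforcing agreements,'' \emph{Econometrica}, 70, 547--582.
\bibitem[Renault, Solan, and Vieille(2017)]{RSV} Renault, J., E. Solan, and N. Vieille (2017): ``Optimal dynamic information provision,'' \emph{Games and Economic Behavior}, 104, 329--349.
\bibitem[Rockafellar(1970)]{Rock} Rockafellar, R. T. (1970): \emph{Convex Analysis}, Princeton University Press.
\bibitem[Thomas and Worrall(1994)]{TW} Thomas, J. and T. Worrall (1994): ``Foreign direct investment and the risk of expropriation,'' \emph{Review of Economic Studies}, 61, 81--108.
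\bibitem[Zhao, Mezzetti, Renou, and Tomala(2024)]{ZMRT} Zhao, W., C. Mezzetti, L. Renou, and T. Tomala (2024): ``Contracting over persistent information,'' \emph{Theoretical Economics}, 19, 917--974. arXiv:2007.05983.
\end{thebibliography}

\end{document}
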